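# The exact χ-binding function of (P₈, C₄, C₅)-free graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang proved that every $(P_7,C_4,C_5)$-free graph satisfies $\chi\le\lceil 11\omega/9\rceil$. We prove the sharper bound $\chi\le\lceil(11\omega-2)/9\rceil$ for the larger class of $(P_8,C_4,C_5)$-free graphs. The bound is attained for every $\omega$, and the constant $11/9$ fails if $P_8$ is replaced by $P_9$.

## 1. Introduction

Cameron, Huang, Penev and Sivaraman [1] found a decomposition theorem for $(P_7,C_4,C_5)$-free graphs. They deduced $\chi\le 3\omega/2$ and gave examples with ratio $11/9$. Using their decomposition, Huang [5] proved $\chi\le\lceil 11\omega/9\rceil$, the best bound previously known for this class. In related classes, the bound $\lceil5\omega/4\rceil$ holds for $(P_6,C_4)$-free graphs (Karthick and Maffray [7]) and for $(P_7,C_4,C_6)$-free graphs (Huang, Zhou and Chang [6]).

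Less was known about $(P_8,C_4,C_5)$-free graphs. Chudnovsky and Stacho [3] characterized the 3-colorable ones. A linear bound follows from the theorem of Nguyen and Oum [8] that $(P_t,C_4)$-free graphs are linearly χ-bounded for every $t$. To my knowledge the optimal constant was unknown. We determine the optimal function exactly. Put
$$\mu(n)=\left\lceil\frac{11n-2}{9}\right\rceil .$$

**Theorem 1.** *Every $(P_8,C_4,C_5)$-free graph $G$ satisfies $\chi(G)\le\mu(\omega(G))$.*

**Proposition 2.**

(a) *For every $n\ge1$, some $(P_7,C_4,C_5)$-free graph has $\omega=n$ and $\chi=\mu(n)$.*

(b) *For every $n\ge2$, some $(P_9,C_4,C_5)$-free graph has $\omega=n$ and $\chi\ge(5n-1)/4$.*

Thus Theorem 1 extends Huang's theorem to the longest path for which it holds. It also lowers his bound by one when $\omega\equiv1,5\pmod 9$.

*Proof of Proposition 2, given Theorem 1.* Let $C_b^a$ be the graph on $\mathbb Z_b$ joining elements at distance at most $a$. Its stability number is $\lfloor b/(a+1)\rfloor$. If $b>5a$, every cycle of length at most five lifts to the corresponding interval graph on $\mathbb Z$. So $C_b^a$ is $(C_4,C_5)$-free, and each clique lies within $a+1$ consecutive vertices.

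For (a), let $N=\lfloor11n/3\rfloor$. Replace vertex $i$ of $C_{11}^2$ by a clique of size $\lfloor iN/11\rfloor-\lfloor(i-1)N/11\rfloor$. The result has stability number at most three, so it is $P_7$-free and $\chi\ge\lceil N/3\rceil=\mu(n)$. Also $\omega\le\lceil3N/11\rceil\le n$. Since $\mu$ is strictly increasing, Theorem 1 forces equality in both.

For (b), take $C_{5n-1}^{n-1}$, which has stability number four. ∎

The proof of Theorem 1 does not use the decomposition in [1]. Its main tool is a recoloring lemma (Lemma 4.1), with which we show that a smallest counterexample is a circular-arc graph. The last step adapts the sweep of Tucker [9] and Valencia-Pabon [10], in the style of the Bondy–Boppana–Siegel kernel argument. Lemma 5.6 uses the even-pair argument of Fonlupt and Uhry [4].

## 2. A smallest counterexample

We write $u\sim v$ for adjacency, $N(S)$ for the set of vertices outside $S$ with a neighbor in $S$, and $N[S]=S\cup N(S)$. A *hole* is an induced cycle of length at least four. When a sequence of vertices is called a $P_8$, $C_4$ or $C_5$, it is induced, and so gives a contradiction.

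The Strong Perfect Graph Theorem [2] says that a graph is perfect if neither it nor its complement has an odd hole. In particular, a $C_4$-free graph without odd holes is perfect.

From now on $G$ is a counterexample to Theorem 1 with the fewest vertices. Put
$$\omega=\omega(G)\ge2,\qquad s=\lceil2(\omega-1)/9\rceil,\qquad k=\omega+s=\mu(\omega).$$
Then $\omega\le\lfloor9s/2\rfloor+1\le5s$. Minimality gives:

* **(M1)** $G$ is connected and has no clique cutset.
* **(M2)** No stable set meets every maximum clique. In particular, no vertex is adjacent to all others.

Every hole of $G$ has length 6, 7 or 8. Since $G$ is imperfect, it has a 7-hole. Excluding $C_4$ and $C_5$ gives two rules:

* **(R4)** The common neighbors of two nonadjacent vertices form a clique.
* **(R5)** A common neighbor of the ends of an induced four-vertex path is adjacent to both interior vertices.

## 3. Seven-holes

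Let $C$ be any 7-hole, with vertices named $0,\dots,6$ modulo 7. All statements also apply after rotating or reflecting these names.

The *arc* of a vertex $u$ is $I(u)=N[u]\cap V(C)$. Successive neighbors of a vertex outside $C$ are one step or at least four steps apart along $C$. So $I(u)$ is empty, is all of $C$, or consists of one to four consecutive vertices. The last possibility defines the following *classes*.

| Class | Arc |
|---|---|
| $A_i$ | $\{i\}$ |
| $B_{i,i+1}$ | $\{i,i+1\}$ |
| $T_i$ | $\{i-1,i,i+1\}$ |
| $F_{i,i+1}$ | $\{i-1,i,i+1,i+2\}$ |

Note that $i\in T_i$. Replacing $i$ by $t\in T_i$ gives a 7-hole $C^t$, whose classes carry the superscript $t$. The classes of a hole $C'$ carry a prime.

**Lemma 3.1.**

(a) *Let $u\sim w$, both belonging to classes. Either their arcs meet and have a union of size at most five, or, up to symmetry, $u\in A_0$ and $w\in A_3\cup A_4\cup B_{34}$. In the second case $uw$ is called a **crossing edge**.*

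(b) *Two vertices whose arcs share three vertices are adjacent. If $F_{12}\ne\emptyset$, then $F_{45}=F_{56}=\emptyset$.*

(c) *$A_0$ is anticomplete to $B_{60}\cup B_{01}$, and $B_{60}$ is complete to $B_{01}$. No vertex of type $A$ or $B$ has a neighbor with empty arc. If $A_0\neq\emptyset$, then $A_2,A_5,B_{12},B_{56}$ are empty.*

(d) *Let $K$ be a class of type $A$ or $B$. Let $(w,a_1,\dots,a_r)$ be an induced path with all $a_i\in K$, $w\notin K$ and $I(w)\ne V(C)$. Then $r\le3$. If $I(a_1)\subseteq I(w)$, then $r\le2$.*

*Proof.* (a) We may assume $u,w\notin C$. If the arcs are disjoint, the two subpaths of $C$ between them have total length $9-|I(u)|-|I(w)|$. The shorter forms a hole with $u,w$, so has length at least three. This gives a crossing edge. If the arcs meet and cover at least six vertices, then up to symmetry $(0,u,w,5,6)$ or $(0,u,w,6)$ is a hole.

(b) The first claim is (R4). If $u\in F_{12}$ and $w\in F_{45}$, then $(0,u,3,w,6)$ is a $C_5$ by (a).

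(c) For $u\in A_0\cup B_{60}$, the induced path $(u,0,1,2,3,4,5)$ cannot be extended. So $u$ has no neighbor in $A_6$ or with empty arc, and $u$ is complete to $A_5\cup B_{56}$. Now use (a) and symmetry.

(d) We may assume $w\notin C$. By (a) and (c), the path extends from $w$ through an end of $I(w)$ outside $I(a_1)$ and two further vertices of $C$. If $I(a_1)\subseteq I(w)$, it extends by one more. ∎

Nonadjacencies that follow directly from this lemma will usually not be mentioned.

**Lemma 3.2.** *Every vertex belongs to a class. In particular, every 7-hole is dominating.*

*Proof.* Suppose $D$ is a component of the set of vertices with empty arc. By (M1), there is an induced path $(u,z_1,\dots,z_m,w)$ with nonempty interior in $D$ and ends in $N(D)$. By Lemma 3.1(b),(c), both ends have type $T$ or $F$. The path $(z_m,\dots,z_1,u)$ extends by $8-|I(u)|$ vertices of $C$. So $m\le|I(u)|-2$, and likewise for $w$. If the two arcs meet, we get a hole of length $m+3\le5$. Otherwise $m=1$ and an edge of $C$ joins the arcs, giving a $C_5$. So no arc is empty.

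Let $U$ be the clique of vertices complete to $C$, and suppose $u\in U$. Choose $R\subseteq V(G)\setminus U$ maximal such that $R\supseteq V(C)$ and $G[R]$ is connected with no clique cutset. The neighbors in $R$ of each component of $G-U-R$ form a clique, since otherwise an induced path between two of them could be added to $R$. It suffices to show that $u$ is complete to $R$. Indeed, $u\in U$ is arbitrary, so (M1) then gives $V(G)=U\cup R$, contrary to (M2).

Let $z\in R$ be nonadjacent to $u$. By (R4), $z$ has type $A$ or $B$. If $w\in R$ is a neighbor of $z$ in another class, their arcs are comparable by (R4) and (R5). Lemma 3.1(c) then gives
$$I(z)\subset I(w),\qquad |I(w)|\ge3,\qquad w\sim u.\tag{1}$$
So a component $D$ of $G[R]-N(u)$ lies in a single class $K$.

Since $G[R]$ has no clique cutset, there is an induced path $P$ with interior in $D$ and nonadjacent ends $p,q\in R\cap N(u)$. It has at least three interior vertices. By (1) and Lemma 3.1(d), $p,q\in K$.

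Delete the clique $N(p)\cap N(q)$ from $G[R]$. In what remains, take a shortest path $(a_0,\dots,a_j)$ from outside $K$ to a vertex with a neighbor in $P$. Say $a_j\not\sim q$.

If $a_j\sim u$, then (R4) and (R5) show that the path extends by four vertices of $P$ towards $q$, contrary to Lemma 3.1(d). If $a_j\not\sim u$, then $j\ge1$ by (1), and the path extends by two vertices of $P$. This again contradicts Lemma 3.1(d), using (1) when $j=1$. ∎

**Lemma 3.3.** *Suppose $A_0\ne\emptyset$.*

(a) *$T_0$ is complete to $A_0\cup T_1\cup T_6$, $T_2$ is complete to $T_3$, and $T_4$ is complete to $T_5$.*

(b) *Each vertex of $T_1\cup T_6$ is complete or anticomplete to each component of $A_0$.*

(c) *Each component of $A_0$ contains an end of a crossing edge or has a neighbor in $T_1\cup F_{12}$.*

*Proof.* (a) For $t\in T_0$, the hole $C^t$ dominates $A_0$. A nonneighbor of $t\in T_0$ in $T_1$, or of $t\in T_3$ in $T_2$, would lie in $B_{12}^t$, although $A_0^t\ne\emptyset$.

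(b) For $t\in T_1$, the sets $A_0^t$ and $B_{01}^t$ are anticomplete.

(c) Otherwise the component $D$ has $N(D)\subseteq N(6)$. By (M1), two nonadjacent vertices of $N(D)$ are joined by an induced path through $D$. By (R4) and (R5) it has at least three interior vertices, contrary to Lemma 3.1(d). ∎

## 4. Hubs

A *hub* is a clique $X$ such that $G[N(X)]$ has components $N_1,\dots,N_t$ with $t\ge2$, all but at most one of which are complete to $X$. It is *uniform* if all are complete to $X$. A hole *traverses* $X$ if it has edges from $X$ to two different sets $N_i$.

Put $M_i=N(N_i)\setminus X$ and $S_i=N_i\cup M_i$. Each $M_i$ is anticomplete to $X$, and is nonempty by (M1). Vertices in different sets $N_i$ have a common neighbor in $X$. Hence, by (R4) and (R5), the sets $S_i$ are pairwise disjoint and anticomplete.

For $b\in M_i$ and $b'\in M_j$ with $i\ne j$, write $b\cdots b'$ for an induced five-vertex path from $b$ to $b'$ through $N_i,X,N_j$.

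**Lemma 4.1.** *For every hub $X$, some 7-hole does not traverse $X$.*

*Proof.* Suppose every 7-hole traverses $X$. Form $G^*$ by replacing $X$ with pairwise anticomplete copies $X_1,\dots,X_t$, where $X_i$ keeps only the edges from $X$ to $N_i$. The vertices within distance four of $X_i$ induce a copy of an induced subgraph of $G$. So $G^*$ has no hole of length at least nine, and each of its holes is a hole of $G$ not traversing $X$. Thus $G^*$ is perfect.

Given an $\omega$-coloring of $G^*$, let $\Lambda_i$ be the set of colors on $X_i$. We may permute colors freely within all but one of the copies. So (M2) implies that **no color belongs to every $\Lambda_i$**.

Put $m=|X|$. If $m\le s$, giving $X$ new colors yields a $k$-coloring of $G$. So $m>s$.

**Step 1: it suffices to find an $\omega$-coloring of $G^*$ and a set $\Phi$ of its colors with**
$$|\Phi|\le m-s,\qquad |\Lambda_i\setminus\Phi|\le2s\quad\text{for all }i.\tag{2}$$
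Enlarge $\Phi$ to size $m-s$, and take new colors $\nu_1,\dots,\nu_s$. For each $i$ write
$$\Phi\setminus\Lambda_i=\{\beta_1,\dots,\beta_j\},\qquad \Lambda_i\setminus\Phi=\{\alpha_1,\dots,\alpha_s,\alpha'_1,\dots,\alpha'_j\},$$
where $j\le s$. Recolor in this order:

1. On $X_i\cup S_i$, change $\alpha_h$ to $\nu_h$ for $h\le s$.
2. On $X_i\cup N_i$, change $\beta_h$ to $\alpha_h$ for $h\le j$.
3. On $X_i$, change $\alpha'_h$ to $\beta_h$ for $h\le j$.

Each change keeps the coloring proper. Every copy now uses $\Phi\cup\{\nu_1,\dots,\nu_s\}$. After permuting colors within the copies so that they agree, we have a $k$-coloring of $G$, a contradiction.

If $m\le2s$, take $\Phi=\emptyset$. So assume $r=m-2s>0$. Then (2) says that $|\Phi|\le r+s$ and $|\Phi\cap\Lambda_i|\ge r$ for all $i$.

**Step 2: the case $t\le3$.** If $t=2$, put $\Lambda_3=\Lambda_2$.

Suppose $r\le s$. The three pairwise intersections have total size at least $3m-\omega\ge3r$. Take $r$ colors common to two of the sets and $r$ colors of the third.

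Suppose $r>s$. Each pairwise intersection has size at least $2m-\omega>r$, and the three are disjoint. Also $3m\le2\omega\le10s$, so $r\le2s$. Take $\lceil r/2\rceil,\lceil r/2\rceil,\lfloor r/2\rfloor$ colors from the three intersections.

In both cases (2) holds. So assume $t\ge4$. Let $W$ be the set of vertices with neighbors in at least two of the sets $M_i$. It is disjoint from $X$ and from every $S_i$. Below, $b_i$ and $b_i'$ denote vertices of $M_i$.

**Step 3: $W$ is a clique.** Suppose $w,w'\in W$ are nonadjacent. Let $\Pi$ be the set of $i$ such that $M_i$ contains a neighbor of $w$ that is not a neighbor of $w'$. Define $\Pi'$ symmetrically. By (R4), common neighbors occur in at most one $M_z$, so $\Pi$ and $\Pi'$ are nonempty.

If $|\Pi\cup\Pi'|\ge3$, then up to symmetry there are distinct $i,l\in\Pi$ and $j\in\Pi'$. These give a $P_8$ of the form $(b_l,w,b_i\cdots b_j,w')$. So $|\Pi\cup\Pi'|\le2$, and some $M_l$ is anticomplete to $\{w,w'\}$. A common neighbor $b_z$ now gives a $P_8$ of the form $(b_l\cdots b_i,w,b_z,w')$, with $i\in\Pi\setminus\{z\}$. Therefore any two nonadjacent vertices of $W$ have neighbors in exactly the same two sets $M_i$, and no common neighbor there. For $w,w'$, call these sets $M_1,M_2$.

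A shortest $w$–$w'$ path through $S_1$ begins $(w,b_1,c_1)$. We have $c_1\in N_1$, since otherwise $(b_l\cdots b_2,w,b_1,c_1)$ is a $P_8$ for any $b_2\sim w$. So this path has length at least four. The same holds in $S_2$, and the two paths form an 8-hole
$$(w,b_1,c_1,b_1',w',b_2',c_2,b_2),\qquad c_i\in N_i.$$

By (M1), some $b_l$ has a neighbor $u\notin S_l$. If $u\in W$, then $u$ is adjacent to $w$ and $w'$, because it has a neighbor in $M_l$. If $u\notin W$, the path $(u,b_l\cdots b_1,w,b_2)$ forces $u\sim w$, and similarly $u\sim w'$. Since $u\not\sim c_1,c_2$, rule (R5) gives $u\not\sim b_1,b_2'$. Now $(b_l,u,w,b_1\cdots b_2')$ is a $P_8$.

**Step 4: the sets $S_i$ lie in distinct components $D_i$ of $G-X-W$.** Otherwise take a shortest path in this graph between two of them, say $S_i$ and $S_j$. It has length at least three, and begins $(b_i,u_1,u_2,u_3)$. By minimality and the definition of $W$, it has no neighbors in a third set $S_l$. So $(b_l\cdots b_i,u_1,u_2,u_3)$ is a $P_8$.

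Fix a coloring of $W$, and consider its extensions to $\omega$-colorings of $G^*$. These can be chosen independently on the sets $X_i\cup D_i$. Write $\alpha\succ_i\beta$ if some extension has $\alpha\in\Lambda_i$, $\beta\notin\Lambda_i$, and an $\alpha\beta$-colored path from $X_i$ to $W$. If $\alpha\in\Lambda_i$ and $\beta\notin\Lambda_i$ but $\alpha\not\succ_i\beta$, a Kempe swap replaces $\alpha$ by $\beta$ in $\Lambda_i$.

**Step 5: for distinct $i,j,l$, we cannot have all of**
$$\alpha\succ_i\beta,\qquad\beta\succ_j\alpha,\qquad\alpha\succ_l\gamma,\qquad\beta\succ_l\gamma.$$
Suppose we do, and take shortest witnessing paths. In $G$, the first two can be started at the same vertex of $X$. Together with an edge of $W$ if needed, they form an odd hole, hence a 7-hole $C$. Name the starting vertex $0$. Then $C\cap W\subseteq\{3,4\}$, and the vertices of $C\cap W$ have colors in $\{\alpha,\beta\}$.

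As $C$ is dominating, $N_l\subseteq A_0$ and $D_l\setminus N_l\subseteq A_3\cup A_4\cup B_{34}$. Also $N_l$ is complete to $X$. Otherwise $N_i$ and $N_j$ would be complete to $X$, and we could have chosen $0$ with a nonneighbor in $N_l$.

So we may write the third path as $(0,c,b,\dots)$, where $b$ has color $\alpha$ and only $c$ lies in $N_l$. The vertex $b$ has a neighbor in $C\cap W$, which must have color $\beta$. Likewise the fourth path is $(0,c',b',\dots)$, and the neighbor of $b'$ in $C\cap W$ has color $\alpha$. Say $b\in A_3$ and $b'\in A_4$.

By Lemma 3.1, all interior vertices of the third path after $c$ lie in $A_3$. So the path does not end at $4$. It therefore ends at the vertex $w\in W$ of color $\gamma$, and has odd length. If it begins $(0,c,b,u,u')$ with $u'$ interior, then $(u',u,b,c,0,6,5,4)$ is a $P_8$. Hence $w\sim b$, and similarly $w\sim b'$.

Since $w$ is anticomplete to $N_l$, an induced $b$–$b'$ path through $N_l$ has at least three interior vertices. If it begins $(b,c_1,c_2,c_3)$, then $(c_3,c_2,c_1,b,3,4,5,6)$ is a $P_8$.

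**Step 6: finding $\Phi$.** Let $\Omega_i$ be the union of all possible sets $\Lambda_i$. No color lies in every $\Omega_i$. Choose a minimal subfamily with empty intersection. If it has at least three members, say including $\Omega_1,\Omega_2,\Omega_3$, choose $\alpha_i$ in all its members except $\Omega_i$. Then $\alpha_2\succ_1\alpha_1$, $\alpha_1\succ_2\alpha_2$, and $\alpha_1,\alpha_2\succ_3\alpha_3$, contrary to Step 5.

So we may assume $\Omega_1\cap\Omega_2=\emptyset$, and hence $2m\le\omega$. Let $\Psi$ consist of $2s$ colors from each of $\Omega_1,\Omega_2$. For every $l$, choose the extension to minimize $|\Lambda_l\cap\Psi|$.

Suppose $|\Lambda_l\cap\Psi|>2s$. Then $l\ne1,2$, and $\Lambda_l\cap\Psi$ contains colors $\alpha\in\Omega_1$ and $\beta\in\Omega_2$. Since $|\Lambda_l\cup\Psi|<m+2s<\omega$, some color $\gamma$ lies outside this union. Minimality gives $\alpha,\beta\succ_l\gamma$. But $\alpha\succ_1\beta$ and $\beta\succ_2\alpha$, contrary to Step 5.

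The complement $\Phi$ of $\Psi$ has size $\omega-4s\le s<m-s$, so it satisfies (2). ∎

**Lemma 4.2.** *Let $X$ be a uniform hub with $t\ge3$. There are a 7-hole $C$, a vertex $f\in F_{01}$ and an index $i$ such that $0\in X$ and $1,f,6\in N_i$. For every such choice and every $j\ne i$,*
$$N_j\subseteq A_0,\qquad M_j\subseteq A_4\cup B_{34},$$
*and $N_j$ has no neighbor of type $F$.*

*Proof.* Take a 7-hole $C$ not traversing $X$. As it dominates $X$, it meets some $N_i$. If it avoids $X$, it has three vertices in $S_i$, and by domination it meets two other sets $S_j$. Three more vertices are needed to separate these sets on $C$, which is impossible.

So we may assume $0\in X$. The vertices of $X$ have equal closed neighborhoods, so $C\cap X=\{0\}$. Then $1,6\in N_i$ and $2,5\in M_i$. For $j\ne i$, the hole avoids $S_j$, so $N_j\subseteq A_0$ and $M_j\subseteq A_3\cup A_4\cup B_{34}$.

Take an edge $xy$ with $x\in N_j$ and $y\in M_j$. Say $y\sim4$, so that $4\notin S_i$. Take a shortest path $(5,u_1,\dots,u_r,2)$ through $N_i$. No arc contains $5,0,2$, so $r\ge2$. The path $(x,y,4,5,u_1,\dots,u_r,2)$ is induced, so $r=2$. By Lemma 3.1(a), $u_1\in T_6\cup F_{60}$ and $u_2\in T_1\cup F_{01}$. If $u_1\in T_6$, use $C^{u_1}$ and $f=u_2$. Otherwise reflect $C$ and use $f=u_1$.

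For any such $C$ and $f$, an edge $xy$ with $x\in N_j$ and $y\in M_j\cap A_3$ gives the $P_8$ $(x,y,3,4,5,6,f,1)$. Finally, a vertex of type $F$ with a neighbor in $N_j$ is adjacent to $0$ and to one of $1,6$. It would join $N_j$ to $N_i$ inside $N(X)$. ∎

## 5. There are no crossing edges

A crossing edge is *open* if its ends have no common neighbor of type $F$. By (R5), a crossing edge $xy$ with $x\in A_0$ is open exactly when $0$ has no common neighbor with any vertex of $I(y)$. We also use:
$$\text{if } f\in F_{01},\text{ then } f \text{ and } 4\text{ have no common neighbor}.\tag{3}$$
Indeed, by (R5) the arc of such a neighbor would contain $2,\dots,6$.

A *pyramid* is a triple $(C,x,y)$ where $xy$ is an open crossing edge with $x\in A_0$ and $y\in B_{34}$. Then $A_2,A_5,B_{12},B_{56},F_{12},F_{56}$ are empty. A pyramid is *long* if $y$ has a nonneighbor in $T_3\cup T_4$. It is *braced* if $F_{01}\cup F_{60}\ne\emptyset$.

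**Lemma 5.1.** *Every pyramid has the following properties and their reflections.*

(a) *$T_2$ is complete to $T_3\cup B_{23}$ and anticomplete to $A_3\cup B_{34}$. This holds even if $xy$ is not open.*

(b) *$N(x)\subseteq A_0\cup T_0\cup B_{34}$. Hence $(C^t,x,y)$ is a pyramid for all $t\in T_0\cup T_1\cup T_6$.*

(c) *$A_1$ is anticomplete to $T_2\cup F_{23}$, and each component of $A_1$ has a neighbor in $A_4\cup B_{45}$.*

(d) *If the pyramid is long, then $A_1,A_6,B_{23},B_{45}$ are empty.*

(e) *Suppose $T_0$ is anticomplete to $A_1^t\cup A_6^t$ for all $t\in T_0$, and $(C^t,x,y)$ is unbraced for all $t\in T_6$. Then $T_0$ is a uniform hub, and $1,x,6$ lie in different components of $N(T_0)$.*

*Proof.* (a) For $t\in T_2$, Lemma 3.1(a) gives $x\in A_0^t$ and $y\in B_{34}^t$. Replacing $2$ by $t$ cannot move a vertex between $T_3$ and $B_{34}$, by Lemma 3.3(a). Nor can it move a vertex between $B_{23}$ and $A_3$, since $y$ is complete to the former and anticomplete to the latter.

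(b) A neighbor of $x$ in $A_3\cup A_4$ would be adjacent to $y$ by (R4), contrary to Lemma 3.1(c). Any other neighbor $u$ outside the stated set lies, up to reflection, in $T_1\cup F_{01}$. Then $(u,x,y,3,2)$ is a $C_5$.

(c) Let $w\in A_1$. If $w\sim t\in T_2$, then $w\in B_{12}^t$, which is empty. Every $u\in F_{23}$ is nonadjacent to $y$, since otherwise $(u,1,0,x,y)$ is a $C_5$. So if $w\sim u$, then $(w,u,3,y,x,0,6,5)$ is a $P_8$. Now apply Lemma 3.3(c).

(d) Say $p\in T_3$ and $p\not\sim y$. Then $y\in A_4^p$, so $A_6^p,A_2^p,B_{23}^p$ are empty. Hence $A_6=B_{23}=\emptyset$. A vertex $u\in B_{45}$ is adjacent to $y$, so it is not in $B_{45}^p$. Thus $u\sim p$, and $(u,p,3,y)$ is a $C_4$. So $B_{45}=\emptyset$.

If $A_1\neq\emptyset$, there is an edge $wz$ with $w\in A_1$ and $z\in A_4$. Either $(p,z,w,1,2)$ is a $C_5$ or $(z,w,1,0,x,y,3,p)$ is a $P_8$.

(e) Let $t\in T_0$. A neighbor of $t$ outside $T_0$ is complete to $T_0$. This follows from the hypothesis if it has type $B$ for $C^t$, and from Lemmas 3.1(b) and 3.3(a) otherwise.

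By (b) and Lemma 3.3(b), the component of $A_0$ containing $x$ is a component of $N(T_0)$. By (R4), $y$ has no neighbor in the other components. Suppose $1$ and $6$ lie in one component, and take a shortest path $(5,u_1,\dots,u_r,2)$ through it. Prefixing $(x,y,4)$ shows that $r=2$. Then $u_1\in T_6$, and $u_2$ makes $(C^{u_1},x,y)$ braced. ∎

**Lemma 5.2.** *Let $(C,x,y)$ be a pyramid and $f\in F_{01}$. Put $Y=T_3\cup T_4\cup B_{23}\cup B_{45}$.*

(a) *$F_{23},F_{34},F_{45}$ are empty, $f$ is complete to $A_1\cup B_{01}\cup T_2$, and $y$ is complete to $T_4$.*

(b) *$A_3=A_6=\emptyset$.*

(c) *$N[0]$ is anticomplete to $Y$.*

(d) *$N(T_2)\subseteq N(0)\cup T_3\cup B_{23}$ and $N(T_5)\subseteq N(0)\cup T_4\cup B_{45}$.*

*Proof.* (a) Lemma 3.1(b) excludes $F_{34}$ and $F_{45}$. A vertex $u\in F_{23}$ is nonadjacent to $y$, as above, and gives the $P_8$ $(x,y,3,u,1,f,6,5)$. A nonneighbor $u$ of $f$ in $A_1\cup B_{01}\cup T_2$ gives $(u,1,f,6,5,4,y,x)$. A nonneighbor $t$ of $y$ in $T_4$ gives $(x,y,3,t,5,6,f,1)$.

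(b) Suppose $x'y'$ is a crossing edge with $y'\in A_3$. Then $f\not\sim x'$, since otherwise $(f,x',y',3,2)$ is a $C_5$. If $x'\in A_0$, then $(x',y',3,4,5,6,f,1)$ is a $P_8$. Otherwise $(x,y,3,y',x',6,f,1)$ is a $P_8$.

If $x'\in A_6$ is adjacent to $y'\in B_{23}$, then $f\sim y'$ by (R5), and $(f,0,x,y,y')$ is a $C_5$. So no crossing edge meets $A_3\cup A_6$. Lemma 5.1(c) gives $A_6=\emptyset$. Since $A_3$ has no neighbor in $T_2\cup F_{12}$, Lemma 3.3(c) gives $A_3=\emptyset$.

(c) Suppose $u\in N[0]$ is adjacent to $w\in Y$. Their arcs meet in $2$ or $5$, so $u\not\sim x,y$. If $w\sim y$, then $(u,0,x,y,w)$ is a $C_5$. Otherwise $w\in T_3$, hence $u\in T_1$, and $(x,y,3,w,u,f,6,5)$ is a $P_8$.

(d) By Lemma 5.1(a),(c), only edges $t_2t_4$ and $t_5t_3$ with $t_i\in T_i$ remain to be excluded. They give the holes $(t_2,t_4,5,6,f)$ and $(t_5,t_3,2,f,6)$. ∎

**Lemma 5.3.** *No pyramid is both long and braced.*

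*Proof.* Suppose otherwise. We may take $f\in F_{01}$ and, by Lemma 5.2(a), $p\in T_3$ with $p\not\sim y$. By Lemmas 5.1(d) and 5.2(b), the sets $T_2,N[0],N[4]$ partition $V(G)$.

The clique $T_2$ is a hub. One component of its neighborhood is $T_3$, which is complete to it. The other lies in $N(0)\cap N[1]$. By (R4) and (R5), every hole meeting $T_2$ traverses it. So Lemma 4.1 gives a 7-hole inside $N[0]\cup N[4]$, and by domination it meets both sets.

By (R4) and (R5), each maximal segment of this hole within one of the two sets has at least three vertices. So there are exactly two segments, of sizes three and four.

The permutation
$$0\leftrightarrow4,\quad1\leftrightarrow p,\quad f\leftrightarrow3,\quad6\leftrightarrow y,\quad5\leftrightarrow x$$
gives another long braced pyramid, whose crossing edge is open by (3). So we may assume there is an induced path $(b,c,w,w',c',b')$ with ends in $N(4)$ and interior in $N(0)$. With $4$ it forms a 7-hole $H$.

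No neighbor of $2$ is incident with an edge between $N[0]$ and $N[4]$, by Lemmas 5.2(c) and 3.1(a). As $H$ dominates $2$, we may assume $w'\sim2$. Lemma 5.1(b) gives $w'\not\sim x$. It also gives $w\not\sim y$, since otherwise it would apply to the pyramid $(C,w,y)$.

No $t\in T_3$ is adjacent to $b'$, since $(t,b',c',w',2)$ would be a $C_5$. Hence $b'\in A_4\cup T_5$, and $b'\not\sim x,y$. Rules (R4) and (R5), with the vertex $4$, now give $c'\not\sim x,y$.

If $x\sim w$, then $(b',c',w',w,x,y,3,p)$ is a $P_8$. Otherwise $x$ is adjacent to $b$ or $c$, because $H$ dominates it. By (R4), $x\sim c$ in either case. Then $(x,c,w,w',c',b',4,p)$ is a $P_8$. ∎

**Lemma 5.4.** *No pyramid is long.*

*Proof.* Suppose $p\in T_3$ and $p\not\sim y$. The pyramids $(C^t,x,y)$ with $t\in T_0\cup T_6$ are also long. By Lemmas 5.1(d),(e) and 5.3, $T_0$ is a uniform hub with $2,y,5$ in three different sets $M_j$. Take $C'=(0',\dots,6')$, $f$ and $i$ from Lemma 4.2, with $0'=0$.

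Every nonneighbor of $0$ lies in $N[3]\cup N[4]$. Neither $3$ nor $4$ belongs to any $S_j$, since each has neighbors in two of these sets. The vertices $2',5'\in M_i$ have no common neighbor, since $F'_{34}=\emptyset$. So one of them is adjacent to $3$ but not $4$, and the other to $4$ but not $3$. We may therefore choose $C'$ with $\{3',4'\}=\{3,4\}$.

One of $2,5$ is nonadjacent to $4'$, so it lies in $M_i$ by Lemma 4.2. Hence $y\notin M_i$, and $(C',x,y)$ is a braced pyramid.

The member of $\{2',5'\}$ adjacent to $3$ lies in $A_3\cup T_2$, so it is adjacent to $p$ by Lemma 3.3(a). Lemma 5.2(a) now gives $p\in T'_3\cup T'_4$. So $(C',x,y)$ is also long, a contradiction. ∎

**Corollary 5.5.** *If $xy$ is an open crossing edge with $x\in A_0$ and $y\in A_4$, then $x$ is complete to $F_{01}$.*

*Proof.* Suppose $f\in F_{01}$ and $f\not\sim x$. By (3), the hole $(4,y,x,0,f,2,3)$ and the edge $56$ form a pyramid. The vertex $1$ shows that it is long. ∎

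**Lemma 5.6.** *No pyramid is braced.*

*Proof.* Use the notation of Lemma 5.2. Suppose first that $x'\in A_1$ is adjacent to $y'\in A_4\cup B_{45}$. If $y'\in B_{45}$, then $(f,x',y',5,6)$ is a $C_5$. Otherwise the hole $(0,1,x',y',4,5,6)$, the edge $xy$ and the vertex $f$ contradict Corollary 5.5. So $A_1=\emptyset$.

Call a vertex of $B_{34}$ *active* if it has a neighbor in $A_0$. By Lemmas 3.1(c) and 5.4, active vertices are complete to $Y$. Choose the pyramid on $C$ so that $y$ has as many neighbors in $A_0$ as possible. Put $G'=G[N[0]\cup Y\cup B_{34}]$. Every edge of $G'$ leaving $N[0]$ joins $A_0$ to an active vertex.

*The graph $G'$ is perfect.* As in Lemma 5.3, a 7-hole in $G'$ consists of one segment in $N[0]$ and one in $Y\cup B_{34}$, each with three or four vertices. The first lies in $A_0\cup T_0$ by Lemma 5.1(b). So the second contains a neighbor of $2$ and a neighbor of $5$. These lie in $Y$, so they are adjacent to both ends of that segment and therefore coincide. This contradicts $F_{34}=\emptyset$.

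*Every induced path from $0$ to $y$ in $G'$ has even length.* Suppose $(0,x',y',y)$ is induced. By the choice of $y$, some $x''\in A_0$ is adjacent to $y$ but not $y'$. Then $x',y',y,x''$ and $0$ violate (R4) or (R5). On a path of length at least five, all vertices after the first two lie in $B_{34}$, since $Y$ is complete to the active vertices. Prefixing $(2,1)$ gives an induced path on at least eight vertices.

After a Kempe swap if necessary, an $\omega$-coloring of $G'$ therefore has a color class $S$ containing $0$ and $y$. It meets every $\omega$-clique of $G'$.

The components $D$ of $G-V(G')$ are $T_2$, $T_5$ and the components of $A_4$. We claim that each $D$ is a clique, and that $N(D)\setminus N(0)$ is a subset of $Y$ complete to $D$. For $T_2$ and $T_5$ this follows from Lemmas 5.1(a) and 5.2(d).

Let $D\subseteq A_4$. It has no neighbor in $T_5\cup F_{56}$, so by Lemma 3.3(c) it has a neighbor $x'\in A_0\cup B_{01}$. We have $x'\sim f$ by Corollary 5.5 or Lemma 5.2(a), and $x'\not\sim x,y$ by (R4) and (R5). If $x'$ were not complete to $D$, we would get a $P_8$ $(y'',y',x',f,2,3,y,x)$ with $y',y''\in D$. So $D$ is a clique by (R4). An edge from $t\in T_3$ to $y'\in D$ gives the hole $(t,y',x',f,2)$. Thus $N(D)\setminus N(0)=T_4$, which proves the claim.

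By (R4) and (R5), the neighborhoods in $N(0)$ of the vertices of $D$ are nested. So some vertex of $D$ is adjacent to all other vertices of $N[D]$, and lies in every maximal clique meeting $D$. Add one such vertex to $S$ for each $D$. As $N(D)\subseteq N(0)\cup N(y)$, the result is stable. This contradicts (M2). ∎

**Lemma 5.7.** *There are no pyramids.*

*Proof.* Suppose that in some pyramid $t\in T_0$ has a neighbor in $A_1$. By Lemmas 3.3(b) and 5.1(c), there is a crossing edge $x'y'$ with $x'\in A_1$ and $x'\sim t$. Lemma 3.1(a) for $C^t$ gives $y'\in A_4$.

For the hole $(1,0,6,5,4,y',x')$, the edge $23$ is crossing. It is open, because a common neighbor of $1$ and $4$ would lie in $F_{23}$ and be adjacent to $x'$ by (R5). Since $t\not\sim2$, this contradicts Corollary 5.5.

So Lemma 5.1(e) applies to any pyramid. Lemma 4.2 then produces either a braced pyramid or a violation of Corollary 5.5. ∎

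**Lemma 5.8.** *No crossing edge is open.*

*Proof.* Otherwise we may take an open edge $xy$ with $x\in A_0$ and $y\in A_4$. The situation is symmetric under $i\mapsto4-i$. It is also symmetric between $C$ and $C'=(0,1,2,3,4,y,x)$, for which $65$ is an open crossing edge.

We have $F_{56}=\emptyset$. A vertex $u\in T_6\cup F_{60}$ is nonadjacent to $x$, since otherwise $(u,x,y,4,5)$ is a $C_5$. If $u\in F_{60}$, then $(x,y,4,3,2,1,u,6)$ is a $P_8$. So $F_{60}=\emptyset$, and by symmetry $F_{45}=F'_{45}=\emptyset$.

Let $D\ni x$ and $D'\ni y$ be components of $A_0$ and $A_4$. Put $K=T_0\cup F_{01}$ and $K'=T_4\cup F_{34}$; these are cliques. The vertex $x$ is adjacent to all other vertices of $D$, since otherwise there is a $P_8$ $(w',w,x,y,4,3,2,1)$. We claim $N(D)\subseteq K\cup D'$. Let $u\notin D\cup K$ be adjacent to $w\in D$.

* If $u\in T_1\cup T_6$, then $u\sim x$ by Lemma 3.3(b). So $u\in T_1$, which contradicts Corollary 5.5 for $C'$.
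* If $u\in F_{12}\cup A_3$, then $u\not\sim x$ and $w\not\sim y$, since otherwise $(x,u,3,4,y)$ or $(w,u,3,4,y)$ is a $C_5$. For $u\in F_{12}$ we get the $P_8$ $(6,5,4,y,x,w,u,2)$. So $D$ is anticomplete to $F_{12}$.
* Consequently, if $u\in B_{34}$, then $wu$ is open and gives a pyramid on $C$. If $u\in A_3$, then $wu$ is open for $C'$ and gives a pyramid on $C'$.
* If $u\in A_4$, then $u\in N[y]$ by (R4) and (R5), so $u\in D'$.

This proves the claim. Any vertex of $D$ with a neighbor in $D'$ can play the role of $x$. So these vertices form a clique, which is complete to $K$ by Lemma 3.3(a) and Corollary 5.5. By (M1), they make up all of $D$.

By symmetry, $H_1=G[D\cup D']$ is a component of $G-K-K'$ consisting of two cliques. One is complete to $K$ and anticomplete to $K'$, and the other is the reverse.

Since $K=N(1)\cap N(6)\subseteq N(1)\cap N(x)$, symmetry shows that $C'$ defines the same $K$, and likewise the same $K'$. So $5$ and $6$ lie in a second component $H_2$ of the same form. Say $\omega(H_1)\le\omega(H_2)$.

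Take a $k$-coloring of $G-V(H_1)$, and let $\Gamma$ be the set of colors used on both $K$ and $K'$. These do not occur on $H_2$, so $\omega(H_1)\le k-|\Gamma|$.

From $G[K\cup D\cup D'\cup K']$, delete the vertices with colors in $\Gamma$, and make the rest of $K\cup K'$ a clique. The resulting graph is a union of two cliques, hence perfect. Each of its cliques lies in $K\cup D$, $D\cup D'$, $D'\cup K'$ or $K'\cup K$, and so has size at most $k-|\Gamma|$. Color it with the colors outside $\Gamma$, permuted to agree with the given coloring on $K\cup K'$. This gives a $k$-coloring of $G$. ∎

**Lemma 5.9.** *$G$ has no hub, and no 7-hole has a crossing edge.*

*Proof.* Suppose $X$ is a hub, and mark the edges between $X$ and $N_1$. Every triangle has an even number of marked edges. By Lemma 4.1, so does some 7-hole $C$. As $G-X$ is connected, some cycle has exactly one marked edge.

*Switching* at a vertex exchanges its marked and unmarked edges, and preserves the parity of every cycle. Switch at vertices of $C$ until no edge of $C$ is marked. For $u\notin C$, the edges from $u$ to its arc all have the same status, so we can unmark them by switching at $u$. Triangles through $C$ now show that all non-crossing edges are unmarked. By Lemma 5.8, every crossing edge lies in a triangle with two non-crossing edges. So no edge is marked, a contradiction.

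Now suppose there is a crossing edge. By Lemma 5.8 and symmetry, there is a triangle $xyz$ with $x\in A_0$, $y\in A_3\cup B_{34}$ and $z\in F_{12}$. These memberships persist for $C^t$ whenever $t\in T_5$. The classes $A_5,B_{56},F_{45},F_{56}$ are empty for each such hole. So the neighbors of $t$ outside $T_5$ form the sets
$$P^t=T_4^t\cup B_{45}^t\cup F_{34}^t\subseteq N[4],\qquad Q^t=T_6^t\cup F_{60}^t\subseteq N[6].$$
We show that $P^t$ is complete to $T_5$ and anticomplete to $Q^t$. Then $T_5$ is a hub, a contradiction. We may assume $t=5$.

The set $T_4$ is complete to $T_5$ by Lemma 3.3(a). If $B_{45}\ne\emptyset$, then $y\in B_{34}$, and Lemma 5.1(a) applies. Let $u\in F_{34}$. Then $u\not\sim z$, so $u\not\sim y$, since otherwise $(z,2,u,y)$ is a $C_4$. Thus $y\in A_3$, since otherwise $(z,2,u,4,y)$ is a $C_5$. If $u\not\sim t'\in T_5$, then $u\in T_3^{t'}$ is nonadjacent to $y\in A_3^{t'}$, contrary to Lemma 3.3(a).

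Finally, suppose $u\in P^5$ is adjacent to $v\in Q^5$. The vertex $u$ has a neighbor $e\in\{3,y\}$. Rule (R5) for $(e,u,v,0)$ gives $z\sim v$, contrary to Lemma 3.1(a). ∎

## 6. A circular-arc representation

Fix a 7-hole $C$ and unroll $G$ along it to get an infinite graph $\widetilde G$. Its vertices are the pairs $(u,J)$, where $J$ is an interval of integers reducing to $I(u)$ modulo 7. Two pairs $(u,J)$ and $(w,J')$ are adjacent if $u\sim w$ and $J\cap J'\ne\emptyset$.

By Lemmas 3.1(a) and 5.9, each lift of $u$ is adjacent to exactly one lift of each neighbor of $u$. The hole $C$ lifts to a dominating two-way infinite induced path $\widetilde C$. Let $\tau$ denote translation by 7.

The midpoints of the intervals of adjacent vertices differ by at most two. So triangles lift to triangles, and closed neighborhoods lift isomorphically. Since $G$ is $(C_4,C_5)$-free, every closed walk of length at most five lifts to a closed walk. Hence $\widetilde G$ is $(C_4,C_5)$-free, and
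$$\text{distinct lifts of a vertex are at distance at least six.}\tag{4}$$
We also use this immediate consequence of $P_8$-freeness in $G$:
$$\text{a vertex with a neighbor on an 8-hole has two nonadjacent neighbors on it.}\tag{5}$$

**Lemma 6.1.** *$\widetilde G$ has no hole.*

*Proof.* Let $H$ be a shortest hole, and let $H_i$ be the set of its vertices whose intervals contain $i$. By minimality, $H_i$ is either $V(H)$ or a possibly empty subpath with at most three vertices.

Suppose no $H_i$ equals $V(H)$. Choose $u\in H$ whose interval has the smallest right end $i$. Then $H_i$ consists of $u$ and its two neighbors, and all other intervals of $H$ lie to the right of $i$. So $H_{i+1}$ contains both neighbors but not $u$, which is impossible.

Thus $\widetilde C$ contains a *center* of $H$, meaning a vertex complete to $H$. In particular, $H$ projects to a hole of $G$ with a center. Conversely, every hole of $G$ with a center lifts to the unrolling along any 7-hole. So the projection of $H$ lifts to a shortest hole in every such unrolling, and **every 7-hole of $G$ contains a center of $H$**.

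Relabel so that the union of the intervals of $H$ is $[0,e]$, and let $i$ be a center. Every interval contains $i$, so $e\le6$. Lemma 3.1(b) excludes $e=6$, and shows that $H_j$ is a clique when $|j-i|\ge2$. We now work in $G$.

*Case 1: $e\le3$.* If $H_0\ne V(H)$, there is a $P_8$ $(z_3,z_2,z_1,w,0,6,5,4)$ with $w\in H_0$ and $z_1,z_2,z_3\in H$. So $H_0=V(H)$, and similarly $H_e=V(H)$. Thus $H$ lies in one class, necessarily of type $A$ or $B$.

Delete the clique of centers of $H$. By (M1), there remains a path from outside this class to a vertex with a neighbor in $H$. A shortest such path extends by four vertices of $H$, contrary to Lemma 3.1(d).

So $e\in\{4,5\}$. When $e=5$, we may assume by reflection that $i=2$. The subpaths $H_0$ and $H_e$ are disjoint. Let $P,Q$ be the two paths of $H$ joining them with no interior vertex in either. Each forms a hole with $(e,\dots,6,0)$. Neither hole has length seven, since it would contain three vertices of $H$ and hence no center.

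*Case 2: $P$ gives an 8-hole.* Then $P$ has $e$ vertices. Let $w\in H_0$ and $w'\in H_e$ be its ends, and let $u,u'$ be their neighbors in $H-P$. If $u\ne u'$, then (5) gives $u\in H_e$ and $u'\in H_0$. This is impossible for disjoint subpaths.

So $u=u'$, $e=5$ and $H=(w,z_1,z_2,z_3,w',u)$. Also $u\notin H_0\cup H_5$, since otherwise $Q$ gives a $C_5$. The clique $H_4$ contains $w'$. If $z_3\notin H_4$, then $(z_3,z_2,z_1,w,0,6,5,4)$ is a $P_8$. Otherwise $(u,w,0,6,5,4,z_3,z_2)$ is a $P_8$.

*Case 3: both $P$ and $Q$ give 6-holes.* If $e=4$, then $V(H)=H_0\cup H_4$. One of these is a clique, so $|H|\le5$, a contradiction. Thus $e=5$, and
$$P=(p_1,p_2,p_3),\quad Q=(q_1,q_2,q_3),\quad H_0=\{p_1,q_1\},\quad H_5=\{p_3,q_3\}.$$
We show that the clique $X=N(0)\cap N(5)$ is a hub, contrary to Lemma 5.9.

No $m\in X$ is adjacent to $2$. If $m$ had a neighbor in $P$, then (R4) and (R5) would make it complete to $P$, and hence adjacent to $2$. The same holds for $Q$. So $X$ is anticomplete to $H$.

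Let $u\notin X\cup\{0,5\}$ be adjacent to $m\in X$. Say $u\not\sim5$; the case $u\not\sim0$ is symmetric. On each of the 6-holes $(m,0,P,5)$ and $(m,0,Q,5)$, the neighbors of $u$ are at most three consecutive vertices. So $u$ is anticomplete to $\{p_2,q_2,p_3,q_3\}$. The path $(u,m,5,p_3,p_2,p_1,q_1,q_2)$ forces $u$ to have a neighbor in $H_0$, say $p_1$. Hence $u\sim0$. A nonneighbor $m'\in X$ of $u$ would give the $P_8$ $(m',m,u,p_1,p_2,p_3,q_3,q_2)$.

So $N(X)$ is complete to $X$, and is the disjoint union of its parts in $N[0]$ and $N[5]$. An edge $uu'$ between these parts, with $u'\in N[5]$, is the middle of an induced four-vertex path from $H_0$ to $H_5$. Then $u'\sim2$ by (R5), although no arc contains $2,5,6$. So $X$ is a hub. ∎

**Lemma 6.2.** *The maximal cliques of $\widetilde G$ can be listed as $(Q_j)_{j\in\mathbb Z}$ so that the indices of those containing any vertex $u$ form a finite interval $[\ell(u),r(u)]$. Moreover, $\tau Q_j=Q_{j+n}$ for some fixed $n\ge1$.*

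*Proof.* Deleting a clique $Q$ leaves no finite component $D$. Indeed, $D$ would avoid $\widetilde C$, so each of its vertices would have a neighbor in $Q$. By (4), $D$ and $Q$ would have disjoint projections. The projection of $Q$ would then be a clique cutset of $G$.

Now let $Q$ be a maximal clique. By the previous paragraph, each of its vertices has a neighbor outside $Q$.

No component $D$ of $\widetilde G-Q$ has $N(D)=Q$. Otherwise choose $d\in D$ with the most neighbors in $Q$, and a shortest path through $D$ from $d$ to a nonneighbor in $Q$. As there are no holes, $N(d)\cap Q$ is complete to this path. Its penultimate vertex then contradicts the choice of $d$.

Every infinite component contains a tail of $\widetilde C$. So $\widetilde G-Q$ has exactly two components, $L(Q)$ and $R(Q)$, containing the left and right tails.

Let $Q'$ be another maximal clique, and suppose $Q'\setminus Q\subseteq R(Q)$. Then $L(Q)\subseteq L(Q')$. A vertex of $Q$ without neighbors in $R(Q)$ lies outside $Q'$ and has a neighbor in $L(Q)$. Hence $Q\setminus Q'\subseteq L(Q')$, and $L(Q)\subsetneq L(Q')$. The reflected statement also holds. So inclusion of the sets $L(Q)$ orders the maximal cliques linearly.

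If $Q<Q'<Q''$, a vertex of $(Q\cap Q'')\setminus Q'$ would lie in both $L(Q')$ and $R(Q')$. So the cliques containing a vertex are consecutive. Finally, $\tau$ preserves the order and has finitely many orbits, each increasing and unbounded in both directions. ∎

## 7. Proof of Theorem 1

Define $h(j)=\max\{r(u):\ell(u)\le j\}$. This function is nondecreasing and satisfies $h(j+n)=h(j)+n$. Also $h(j)>j$, since $\widetilde G$ is connected.

Take a periodic orbit of $h$ modulo $n$, and list its preimage in $\mathbb Z$ increasingly as $(q_i)_{i\in\mathbb Z}$. On this set $h$ is an increasing bijection. So there are positive integers $a,b$ with
$$h(q_i)=q_{i+a},\qquad q_{i+b}=q_i+n.$$

Choose $u_i$ with $\ell(u_i)\le q_i$, $r(u_i)=q_{i+a}$ and $u_{i+b}=\tau u_i$. Since $h(q_{i-1})<q_{i+a}$, we have $\ell(u_i)>q_{i-1}$. So $u_i\sim u_j$ exactly when $0<|i-j|\le a$, and the projections induce $C_b^a$ in $G$. By (4), $b>5a$.

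**Claim.** $a/b\le2/11$.

Otherwise $5a<b<11a/2$, so $a\ge4$ or $(a,b)=(3,16)$. If $a\ge4$, then $b\ge4a+5$, and the indices
$$0,\ 1,\ a+1,\ a+2,\ 2a+2,\ 2a+3,\ 3a+3,\ 3a+4$$
give a $P_8$.

So $(a,b)=(3,16)$. For any vertex $w$ of $\widetilde G$, the indices $i$ with $u_i\in N[w]$ form a nonempty interval. We show that it has at least seven elements. Any two residue classes modulo 4 give an 8-hole of $C_{16}^3$. An interval of size at most six meets some such pair of classes in only one index or two consecutive indices, contrary to (5).

Suppose $j=q_{i-1}+1<\ell(u_i)$ for some $i$. The maximal clique $Q_j$ contains vertices $w,w'$, possibly equal, with $r(w)=j=\ell(w')$. The last index in the interval of $w$ just described is $i-1$, so $u_{i-7}\in N[w]$. The first index for $w'$ is $i-3$, so $u_{i+3}\in N[w']$. Then
$$u_{i-7},\ w,\ w',\ u_{i+3},\ u_{i+6},\ u_{i+9}=\tau u_{i-7}$$
gives a walk of length at most five, contrary to (4).

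Hence $\ell(u_i)=q_{i-1}+1$ for all $i$, and the intervals $[\ell(u_{4i}),r(u_{4i})]$ partition $\mathbb Z$. The projections of $u_0,u_4,u_8,u_{12}$ therefore form a stable set meeting every maximal clique of $G$. This contradicts (M2) and proves the claim.

**The coloring.** Orient each edge of $\widetilde G$ towards the end with larger $\ell$, breaking ties by a fixed order on $V(G)$. This induces an orientation of $G$. The in-neighbors of a vertex $u$ of $\widetilde G$ lie in $Q_{\ell(u)}$, so all in-degrees are at most $\omega-1$.

For $c=1,\dots,k-1$, put $j_c=q_{\lfloor cb/(k-1)\rfloor}$. *Forbid* color $c$ at a vertex of $G$ if one of its lifts $u$ satisfies $\ell(u)\le j_c<r(u)$. The vertices where $c$ is allowed induce an acyclic digraph, since they lift to the vertices whose intervals lie in $[j_c+1,j_c+n]$.

For a fixed $u$, the indices $i$ with $\ell(u)\le q_i<r(u)$ are at most $a$ consecutive integers. So the number of colors forbidden at any vertex is at most
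$$\left\lceil\frac{a(k-1)}b\right\rceil\le\left\lceil\frac{2(\omega-1+s)}{11}\right\rceil\le s,$$
using $2(\omega-1)\le9s$. At least $\omega-1$ colors are therefore allowed at each vertex.

For $c=1,\dots,k-1$ in turn, scan the uncolored vertices where $c$ is allowed in a topological order. Give a vertex color $c$ if none of its in-neighbors has that color. Each color class is stable.

A vertex left uncolored has an in-neighbor of each of its allowed colors, so all its in-neighbors are colored. Hence the uncolored vertices form a stable set, and we give them color $k$.

This is a $k$-coloring of $G$, contradicting the choice of $G$. Theorem 1 follows. ∎
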